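# The minimax rate of mean testing and change detection under Huber contamination

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to logarithmic factors, how many observations are needed to detect a mean of norm $\kappa$ in $\mathbb R^p$ under Huber's $\varepsilon$-contamination. Above the identifiability threshold $\kappa\approx\varepsilon$, the answer is

$$
n^*=1+\frac{\sqrt p}{\kappa^2}+\frac{p\varepsilon^3}{\kappa^4}+\min\left\{\frac{(p\varepsilon)^{2/3}}{\kappa^{8/3}},\ \frac{p^{4/5}\varepsilon}{\kappa^{12/5}}+\frac{p\varepsilon^2}{\kappa^3}\right\}.\tag{1}
$$

This resolves an open problem of Canonne, Hopkins, Li, Liu and Narayanan. Their conjectured separation between Huber and oblivious contamination is true, but the upper bound they proposed for proving it is false. We also show that $n^*$ is the minimax delay in the online change point problem of Tang, Chen, Li and Yu. The lower bounds hold for Gaussian inliers. The upper bounds hold for isotropic sub-Weibull inliers with dependent coordinates and time-varying contamination.

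## 1. Introduction

### 1.1 The model

For $\beta\ge1$, let $\mathcal D_\beta$ be the class of laws on $\mathbb R^p$ with covariance $I$ such that
$$\|\langle X-\mathbb EX,u\rangle\|_{L^q}\le q^\beta\qquad\text{for all unit vectors }u\text{ and all }q\ge2 .$$
It contains $N(\mu,I)$. For suitable $\beta$ it contains the isotropic laws with independent sub-Weibull coordinates studied in [11], by inequality (8) below.

We observe independent vectors
$$X_i\sim(1-\varepsilon)F_i+\varepsilon H_i,\qquad i=1,\dots,n,\tag{2}$$
where the $F_i\in\mathcal D_\beta$ have a common mean $\mu$ and the $H_i$ are arbitrary. We test $\mu=0$ against $\|\mu\|\ge\kappa$, with contamination allowed under both hypotheses. The *classical model* is the i.i.d. case $F_i=N(\mu,I)$, $H_i=H$.

### 1.2 Previous results

We ignore logarithms here. Without contamination, the sample complexity is $\sqrt p/\kappa^2$ [5]. Diakonikolas, Kane and Stewart [4] showed that contamination can make it linear in $p$. For Gaussian inliers and $\kappa=O(1)$, the rate is known against two stronger adversaries.

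- An *adaptive* adversary sees the clean sample. The rate is $\sqrt p/\kappa^2+p\varepsilon^2/\kappa^4$ (Narayanan [10]; see also [2], and [8] for constrained means).
- An *oblivious* adversary fixes $\varepsilon n$ outliers in advance. Canonne, Hopkins, Li, Liu and Narayanan [2] proved that the rate is
$$\frac{\sqrt p}{\kappa^2}+\frac{p\varepsilon^3}{\kappa^4}+\min\left\{\frac{(p\varepsilon)^{2/3}}{\kappa^{8/3}},\frac{p\varepsilon}{\kappa^2}\right\}.$$

For Huber's model, the oblivious rate was, to our knowledge, the best upper bound. The best lower bound was $\sqrt p/\kappa^2+p\varepsilon^3/\kappa^4$ [2]. The authors of [2] conjectured that Huber's model is strictly easier than the oblivious one. They posed as an open problem to prove this by matching their lower bound.

Tang, Chen, Li and Yu [11] studied online change detection under (2) and characterised the delay for $p=1$. For general $p$ and sub-Weibull inliers, they obtained delay $1+\sqrt p/\kappa^2+\sqrt p/\kappa$. This requires $\kappa\gtrsim\varepsilon\sqrt p$, independent coordinates, and knowledge of $\kappa$ up to constants. They left the multivariate minimax delay open.

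### 1.3 New results

Put $\psi=\varepsilon p/n$ and $\omega=\varepsilon^2+\sqrt{\varepsilon/n}$, and define
$$\rho_0^2=\frac{\sqrt p}n+\varepsilon^2+\varepsilon\sqrt\psi,\qquad \rho_1^2=\frac{\psi^{1/2}}{n^{1/4}},\qquad\rho_2^2=\psi^{2/3}\omega^{1/3},\qquad \rho^2=\rho_0^2+\min(\rho_1^2,\rho_2^2).$$
Tests and detectors may be randomised.

**Theorem 1 (testing).** *Let $0<\varepsilon\le1/4$. There are $C=C(\beta)$ and an absolute constant $c>0$ such that the following hold.*

*(a) Let $\delta\in(0,1)$, $\lambda=\log(10np/\delta)$ and $n\ge\lambda^C$. In model (2), some test rejects with probability at most $\delta$ whenever $\mu=0$, and with probability at least $1-\delta$ whenever $\|\mu\|^2\ge\lambda^C\rho^2$.*

*(b) For all $n,p$ and every test, the classical model contains a law with $\mu=0$ and a law with $\|\mu\|^2\ge c\rho^2/\log^7(en)$ whose error probabilities sum to at least $0.9$.*

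Solving $\rho=\kappa$ for $n$ gives (1). The table lists exponents of $p$ in the sample complexity. Each of the three terms inside the minimum in (1) determines one row.

| $(\varepsilon,\kappa)$ | proposed in [2] | **Huber** | oblivious | adaptive |
|---|---|---|---|---|
| $(p^{-1/6},\,1)$ | 1/2 | **5/9** | 5/9 | 2/3 |
| $(p^{-0.4},\,p^{-0.3})$ | 1.10 | **1.12** | 1.20 | 1.40 |
| $(p^{-0.4},\,p^{-0.38})$ | 1.32 | **1.34** | 1.36 | 1.72 |

Now consider an infinite stream as in (2), except that the unknown inlier mean may jump once, after time $\Delta$. A detector has *level* $\alpha$ if it stops with probability at most $\alpha$ on every stream without a jump.

**Theorem 2 (change detection).** *Let $0<\varepsilon\le1/8$ and $\alpha\in(0,1)$. There are $C=C(\beta)$ and an absolute constant $c>0$ such that the following hold.*

*(a) There is a level-$\alpha$ detector $\hat t$, depending only on $p,\varepsilon,\beta,\alpha$, with this property. Let $\lambda=\log(10p\Delta/\alpha)$. If the jump has norm $\kappa\ge\lambda^C\varepsilon$ and $\Delta\ge\lambda^Cn^*$, then*
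$$\mathbb P(\Delta<\hat t\le\Delta+\lambda^Cn^*)\ge1-\alpha .$$

*(b) Let $n_-=\lfloor cn^*/\log^{14}(en^*)\rfloor$. For every level-$\alpha$ detector and every $\Delta$, some stream with Gaussian inliers and jump at least $\kappa$ has $\mathbb P(\hat t>\Delta+n_-)\ge0.9-\alpha$. If $\Delta\le n_-$, some such stream has $\mathbb P(\hat t=\infty)\ge0.9-\alpha$.*

Jumps of size at most $\varepsilon$ can be masked entirely [3], so both conditions in (a) are necessary up to logarithms. The detectable jump size drops from $\varepsilon\sqrt p$ in [11] to $\varepsilon$. On the range $\kappa\ge\varepsilon\sqrt p$ we have $n^*\asymp1+\sqrt p/\kappa^2$. Thus the term $\sqrt p/\kappa$, which [11] conjectured to reflect heavy tails, is not part of the minimax delay.

Our procedures take exponential time. The low-degree lower bound of [2] suggests that no polynomial-time test beats $p\varepsilon^2/\kappa^4$ samples. We do not treat inliers with only finitely many moments.

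### 1.4 Ideas and credit

An oblivious adversary gains power by correlating $\mu$ with the realised outliers [2]. A Huber adversary can imitate this with a discrete $H$, but then some outliers occur twice and expose themselves. Our lower bound makes the exposed points uninformative by matching moments of Poisson mixtures, as in the estimation of unseen species [12, 13]. What remains is a regression detection problem of the kind studied in [6].

The upper bound uses versions of the sum and variance statistics of [2], and their principle that filtering should preserve independence. It adds two ingredients. One is an online screen in the style of weighted majority [9]. The other is to use the *discarded* outliers. If outliers cancel the signal, then the detectably bad points span a small subspace containing a testable part of $\mu$.

We will need four facts about the rates.

- **(R1)** $\psi\omega\le\rho_0^4$. Indeed, $\psi\omega=(\varepsilon\sqrt\psi)^2+(\varepsilon\sqrt\psi)(\sqrt p/n)$.
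- **(R2)** If $\rho_1>\rho_0$, then $\varepsilon^2n>1$. Indeed, $\rho_1^2=(\varepsilon^2n)^{1/4}\sqrt p/n$.
- **(R3)** If $\rho_2>\rho_0$, then $\rho_2^2\le\psi$. Otherwise $\psi<\omega$, and so $\rho_2^2\le\sqrt{\psi\omega}\le\rho_0^2$.
- **(R4)** If $\rho_2\le\rho_1$, then $\varepsilon\psi\le\rho_2^2$. The hypothesis reads $\psi\omega^2\le n^{-3/2}$. This gives $\varepsilon\psi\le1$, and hence $\varepsilon^3\psi\le\omega$.

## 2. Proof of Theorem 1(b)

Let $K=\lceil\log n\rceil$. In this section, $o(1)$ refers to $n\to\infty$, uniformly in $p$ and $\varepsilon$. It suffices to treat $n\ge n_0$, because a test may ignore observations and $\rho^2(n)\le n_0\rho^2(n_0)$ for $n\le n_0$.

For each term of $\rho^2$ we construct two priors. They put mass $1-o(1)$ on the null and on the alternative respectively, and their mixtures are at total variation distance $o(1)$. We use $\mathbb P(\chi_p^2\ge p/K)=1-o(1)$ and the following two facts.

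**(F1)** *If $\|\mu\|\le\varepsilon/K^2$ and a law $P$ satisfies $P\ge(1-\varepsilon/2)N(\mu,I)$, then $P$ is within total variation $o(1/n)$ of a null law.*

Indeed, $P\ge(1-\varepsilon)N(0,I)$ outside the half-space $\{\langle x,\mu\rangle<-\varepsilon/4\}$, whose standard Gaussian mass is at most $e^{-K^4/32}$. Moving at most this much mass makes the inequality hold everywhere.

**(F2)** *If $A$ is a random symmetric matrix with $\|A\|<1$ and $A'$ is an independent copy, then*
$$1+\chi^2\big(\mathbb E\,N(0,I+A)^{\otimes p}\,\big\|\,N(0,I)^{\otimes p}\big)=\mathbb E\det(I-AA')^{-p/2}.$$
This is a Gaussian integral.

### 2.1 The terms of $\rho_0^2$

These bounds are essentially known [2, 3, 5]. We include them to cover all parameter values. Fact (F1) gives the term $\varepsilon^2$.

For the other two, let $X_i=v_i\zeta+\xi_i$, where $\zeta$ and the $\xi_i$ are independent standard Gaussian vectors. If $\|v\|^2\le1/2$, then (F2) gives $1+\chi^2\le\mathbb E\exp(p\langle v,v'\rangle^2)$ relative to pure noise.

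Taking $v_i=(Kn\sqrt p)^{-1/2}$ gives $\chi^2=o(1)$. Also $\|\mu\|^2\ge\sqrt p/(K^2n)$ with probability $1-o(1)$.

For the term $\varepsilon\sqrt\psi$, we may assume $p\ge\varepsilon n$, since otherwise it is at most $\varepsilon^2$. Take $v_i=b(\varepsilon-B_i)$, with $B_i$ i.i.d. Bernoulli$(\varepsilon)$ and $b^4=1/(K^4\varepsilon np)$. This is a classical model with $\mu=\varepsilon b\zeta$, so $\|\mu\|^2\ge\varepsilon\sqrt\psi/K^3$ with probability $1-o(1)$.

Condition on $\|v\|^2\le Kb^2\varepsilon n\le1/K$, an event of probability at least $1-1/K$. For such $v$ and unconditioned $v'$, Hoeffding's lemma shows that $\langle v,v'\rangle$ is sub-Gaussian with variance proxy $b^2\|v\|^2\le1/(K^3p)$. Hence $\chi^2=o(1)$.

### 2.2 The new term

Assume $r:=\min(\rho_1,\rho_2)>\rho_0$. By (R2) and (R3), $\varepsilon^2n>1$ and $r^2\le\psi$. Set
$$m=\frac{\varepsilon n}K,\qquad L=\frac{K\psi}{r^2}\ge K,\qquad b=\frac1{K^4Ln},\qquad t=8pnb^2=\frac{8r^4}{K^{10}\varepsilon\psi}.$$
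The bounds $r\le\rho_1$ and $r\le\rho_2$ give, respectively,
$$t\le t\varepsilon\sqrt n\le8K^{-10},\qquad t/L\le8K^{-11}\omega/\varepsilon.\tag{3}$$

**Step 1: moment matching.** There is a signed measure $\pi=\pi_+-\pi_-$ on $(0,1]$ with
$$\int xe^{-x}d\pi=m,\qquad\int x^je^{-x}d\pi=0\quad(2\le j\le K+1),\tag{4}$$
$$\int x\,d|\pi|=O(m),\qquad\pi_+((0,1])=O(mLK^2),\qquad\pi_-((0,1])=O(mK^2/L).\tag{5}$$

To construct it, take nodes $x_0=1/(LK^2)$ and $x_j=j^2/K^2$ for $1\le j\le K$. Let $w_j=\prod_{i\ne j}x_i/(x_i-x_j)$. By Lagrange interpolation, $\sum_jw_jq(x_j)=q(0)$ for every polynomial $q$ of degree at most $K$. Moreover, $w_0=\prod_{i=1}^K(1-1/(Li^2))^{-1}\in[1,2]$, and for $j\ge1$,
$$|w_j|=\frac1{Lj^2-1}\cdot\frac{2(K!)^2}{(K-j)!(K+j)!}\le\frac3{Lj^2}.$$
So $\pi=m\sum_jw_jx_j^{-1}e^{x_j}\delta_{x_j}$ satisfies (4) and (5).

**Step 2: the priors.** Draw a Poisson collection of *atoms*. Each atom $a$ has a mark $\eta_a\in\{1,-1,0\}$ and a rate $x_a\in(0,1]$. The table gives the intensity of rates for each mark, and two constants $n'$ and $\gamma$.

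| | mark $1$ | mark $-1$ | mark $0$ | $n'$ | $\gamma$ |
|---|---|---|---|---|---|
| alternative | $\pi_+$ | $\pi_-$ | $m\delta_1$ | $2n$ | $m/(2n)$ |
| null | $\pi_-$ | $\pi_-$ | $m\delta_1$ | $2n+m$ | $0$ |

With independent standard Gaussian vectors $\xi_a$ and $\zeta$, put
$$\mu=-b\sum_a(\eta_a+\gamma)\xi_a+\Big(s-b^2\sum_a(\eta_a+\gamma)^2\Big)^{1/2}\zeta,\qquad s=2b\gamma+s_0.\tag{6}$$
Put $\mu=0$ if the radicand is negative. There are two cases.

- **Case A:** $\varepsilon^2\le\sqrt{\varepsilon/n}$. Take $s_0=0$. Use (6) under the alternative and $\mu=0$ under the null.
- **Case B:** $\varepsilon^2>\sqrt{\varepsilon/n}$. Take $s_0=b^2mK^3/L$. Use (6) under both hypotheses.

The sampling law $P$ is the normalisation of the measure $n'N(\mu,I)+\sum_ax_a\delta_{\mu+\xi_a}$.

By (5) and Markov's inequality, the following hold with probability $1-o(1)$:

- $\sum_ax_a\le\varepsilon n$, so that $P\ge(1-\varepsilon/2)N(\mu,I)$;
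- under the alternative there are at most $mLK^3$ atoms;
- under the null at most $mK^3/L$ atoms have a nonzero mark.

Since $4b^2mLK^3\le bm/n$, the radicand in (6) is then nonnegative wherever (6) is used. Given the marks and rates, $\mu\sim N(0,sI)$.

Under the alternative, $ps\ge pbm/n=r^2/K^6$. So $\|\mu\|^2\ge r^2/K^7$ with probability $1-o(1)$. Under the null in Case B, (3) gives $ps_0=\varepsilon tK^2/(8L)\le2\varepsilon^2/K^9$. So with probability $1-o(1)$, (F1) lets us replace $P$ by an exact null law at negligible cost.

Give the statistician a Poisson process whose intensity is the unnormalised measure above. With probability $1-o(1)$ it has at least $n$ points, from which an i.i.d. sample from $P$ can be extracted. It remains to show that the two laws of this process are at distance $o(1)$.

**Step 3: multiplicities.** List the distinct observed points as $y_i=\mu+\xi_i$, $1\le i\le M$, sorted by multiplicity with ties broken at random. Give each inlier the mark $\eta_i=-\gamma$.

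The numbers of points with each multiplicity and mark are independent Poisson variables. By (4), the expected number of points of multiplicity $j$ is the same under both hypotheses for $1\le j\le K+1$. The expected number with larger multiplicity is $O(m/(K+2)!)=o(1)$.

Given the multiplicities, the marks are independent and lie in $[-1,1]$. By (4) and (5):

- at multiplicity 1, the mark has mean zero (by the choice of $\gamma$) and variance $O(\varepsilon)$;
- at multiplicity $2\le j\le K+1$, the mark has the same symmetric law under both hypotheses. Its variance is $O(K^2/L)$, because mark $0$ has intensity $m/(e\,j!)$.

Write $\eta=\eta^o+\eta^h$ for an open and a hidden part. In Case A, $\eta^o=0$. In Case B, $\eta^o$ is the restriction of $\eta$ to the repeated points. Disclose the multiplicities and $\eta^o$. The two laws of this information are at distance $o(1)$.

Condition on it. We may assume that $n\le M\le4n$, that at most $\varepsilon n$ points are repeated, that no multiplicity exceeds $K+1$, and that $b^2\|\eta^o\|^2\le s_0$.

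Put $v=\sum_i(\operatorname{Var}\eta_i^h)^2$. Then $v=O(\varepsilon^2n+\varepsilon nK^4/L^2)$ in Case A and $v=O(\varepsilon^2n)$ in Case B. Since $\omega\le2\sqrt{\varepsilon/n}$ in Case A, (3) gives in both cases
$$t(1+\sqrt v)=o(1).\tag{7}$$

**Step 4: reduction to regression.** Let $\Xi$ be the matrix with rows $y_i-\bar y=\xi_i-\bar\xi$. Its law does not depend on the hypothesis or the marks. Put
$$V=1/M+s_0-b^2\|\eta^o\|^2\ge1/M .$$
Define a reference law by $\bar y\mid\Xi\sim N(-b\,\Xi^\top\eta^o,VI)$. The null in Case A is exactly this law. We show that every experiment using (6) is at distance $o(1)$ from it.

Let $\Pi$ be the projection onto $\mathbf 1^\perp\subset\mathbb R^M$, and let $c_i=-b(\eta_i+\gamma)$. Absorb the unobserved atoms into $\zeta$. Then (6) gives
$$\bar y=\Xi^\top c+\Big(1+\sum_i c_i\Big)\bar\xi+(s-\|c\|^2)^{1/2}\zeta',$$
where $\zeta'$ is standard Gaussian and $\Xi,\bar\xi,\zeta'$ are independent. Hence
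$$\bar y\mid(\Xi,\eta)\sim N(-b\,\Xi^\top\eta,\sigma^2I),\qquad\sigma^2=1/M+s_0-2b\bar\eta-b^2\|\Pi\eta\|^2,$$
where bars denote averages over the $M$ points.

Replace $\sigma^2$ by $\sigma_*^2=V-b^2\|\Pi\eta^h\|^2\ge1/(2M)$. Since $bM\le1$,
$$|\sigma^2-\sigma_*^2|=\big|-2b\bar\eta+b^2M\big(\bar\eta^2-(\bar\eta^h)^2\big)\big|\le3b|\bar\eta|+b|\bar\eta^h| .$$
Averaged over all marks, this is at most $4b/\sqrt M$. By Pinsker's inequality the replacement costs $O(\sqrt p\,|\sigma^2/\sigma_*^2-1|)$ in total variation. On average this is $O(b\sqrt{pn})=O(\sqrt t)=o(1)$. We use the modified law also when the radicand in (6) is negative, at a further cost of $o(1)$.

**Step 5: the second moment.** Let $\theta=-b\,\Pi\eta^h/\sqrt V$, so that $\|\theta\|\le bM=o(1)$. In the modified experiment,
$$V^{-1/2}(\bar y+b\,\Xi^\top\eta^o)=\Xi^\top\theta+\sqrt{1-\|\theta\|^2}\,\zeta''$$
with an independent standard Gaussian $\zeta''$. The columns of $\Xi$ are standard Gaussian on $\mathbf 1^\perp$. Apply (F2) with $A=\left(\begin{smallmatrix}0&\theta^\top\\ \theta&0\end{smallmatrix}\right)$:
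$$1+\chi^2=\mathbb E(1-\langle\theta,\theta'\rangle)^{-p}\le\mathbb Ee^{2p|\langle\theta,\theta'\rangle|}\le\mathbb Ee^{t|Z|+t|GG'|}.$$
Here $Z=\langle\eta^h,(\eta^h)'\rangle$, $G=\sqrt M\,\bar\eta^h$, and primes denote independent copies.

The variable $G$ is 1-sub-Gaussian, so $\mathbb Ee^{2t|GG'|}\le(1-2t)^{-1}$. The variable $Z$ is a sum of independent centred terms bounded by 1, with total variance $v$. So $\mathbb Ee^{|Z|/(1+\sqrt v)}\le2e$. By Jensen's inequality and (7), $\mathbb Ee^{2t|Z|}=1+o(1)$. Cauchy–Schwarz now gives $\chi^2=o(1)$. This proves Theorem 1(b). ∎

## 3. Proof of Theorem 1(a)

### 3.1 Conventions

Fix $N\ge10np$, and put $\lambda=\log N$ and $\kappa=\|\mu\|$. Write $x\lesssim y$, or $x=\tilde O(y)$, if $|x|\le\lambda^Cy$ for some $C=C(\beta)$. Write $x\gg y$ if $x\ge\lambda^Cy$ for a sufficiently large $C$. The exponents in the hypotheses $n\gg1$ and $\kappa^2\gg\rho^2$ are chosen last.

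**Proposition 3.** *Let $n\gg1$ and $\lambda^2/n\le\varepsilon\le1/4$. Some test using $4n$ observations rejects with probability at most $N^{-2}$ if $\mu=0$, and with probability at least an absolute constant if $\kappa^2\gg\rho^2$.*

This implies Theorem 1(a). Take $N=10np/\delta$, split the sample into $O(\lambda)$ batches, and reject if any batch rejects. If necessary, increase $\varepsilon$ to the smallest value allowed by the proposition. Both changes multiply $\rho^2$ by $\tilde O(1)$.

We apply $O(N^3)$ tail bounds, each with failure probability $O(N^{-10})$. The abbreviation "whp" means outside these failure events.

Draw $z_i\sim H_i$ in advance and condition on all the $z_i$. Each index lies in the outlier set $B$ independently with probability $\varepsilon$. We have $X_i=z_i$ on $B$ and $X_i=\mu+\xi_i$ elsewhere. One block of $n$ observations is the *main block*; the other three are used as fresh data. Put $k=\varepsilon n$. Whp each block has at most $\min(2k,n/3)$ outliers. Write $X(S)=\sum_{i\in S}X_i$.

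For independent centred $Y_i$ and $q\ge2$, symmetrisation and Khintchine's inequality give
$$\Big\|\sum_i Y_i\Big\|_{L^q}\le2\sqrt q\,\Big(\sum_i\|Y_i\|_{L^q}^2\Big)^{1/2}.\tag{8}$$
We use this with $q\asymp\lambda$. If $U$ is a sum of at most $n$ noise vectors and $w$ is independent of them, then whp
$$|\langle U,w\rangle|\lesssim\sqrt n\,\|w\|,\qquad\|U\|\lesssim\sqrt{np}.\tag{9}$$
Fix $1\le\Lambda\lesssim1$ such that $\mathbb P(|\langle\xi_i,u\rangle|>\Lambda)\le N^{-30}$ for all unit vectors $u$.

### 3.2 An online screen

A *screen* examines at most $n$ points $X_t$ in order. An independent fair coin marks each index as *training* or not. For each nonempty $S\subseteq[n]$ there is an alarm set $A_{S,t}\subseteq\mathbb R^p$, determined by earlier training points and side information.

Let $m_t(S)$ count the accepted training indices $s<t$ with $X_s\in A_{S,s}$. Give $S$ the weight $w_t(S)=N^{4m_t(S)-|S|}$. For a radius $R$, the screen accepts $X_t$ if it lies in
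$$\mathcal K_t=\Big\{x:\ \|x\|\le R,\ \ \sum_Sw_t(S)\mathbf 1[x\in A_{S,t}]\le N^{-5}\Big\}.$$

**Lemma 4.**

*(a) $m_t(S)\le|S|/4$ for all $S$ and $t$.*

*(b) If a law $F$ has $F(A_{S,t})\le N^{-20}$ for all $S$, then $F(\mathcal K_t^c)\le F(\|x\|>R)+2N^{-15}$.*

*(c) Let $0\preceq Y_t\preceq I$ be matrices of size at most $p$, determined by the data and the coins before $t$. Then whp $\|\sum_tY_t\|\le4\|\sum_{t\text{ training}}Y_t\|+O(\lambda)$.*

*Proof.* The total weight starts at $(1+1/N)^n-1\le1$. Each accepted training point adds at most $N^4N^{-5}$. So the total never exceeds 2. This gives (a), and Markov's inequality gives (b).

For (c) we use the method of [1]. Let $D_t=(\frac14-\mathbf 1[t\text{ training}])Y_t$. Since $e^{y/4}+e^{-3y/4}\le2$ on $[0,1]$, the conditional mean of $e^{D_t}$ is at most $I$. The Golden–Thompson inequality gives $\mathbb E\operatorname{tr}\exp(\sum_tD_t)\le p$. Apply Markov's inequality. ∎

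### 3.3 The basic test

**Pretest.** Let $V$ be the span of the main block. Take a $1/2$-net of its unit sphere, of size at most $5^n$. Reject if, for some $u$ in the net, more than half of a fresh block satisfies $\langle X,u\rangle>\Lambda$.

Under the null, rejection requires $n/6$ inliers to exceed $\Lambda$ in one net direction. This has probability at most $5^n2^nN^{-5n}$. If the event
$$\mathcal E=\{\|P_V\mu\|\le4\Lambda\}$$
fails, then some net vector has $\langle\mu,u\rangle>2\Lambda$, and the pretest rejects whp.

The sum of the main-block inliers lies in $V$. So by (9), whp on $\mathcal E$,
$$\tfrac23n\kappa^2-\tilde O(\sqrt n\,\kappa)\le4\Lambda\big(n\kappa+\tilde O(\sqrt{np})\big).$$
Hence the pretest rejects whp if $\kappa$ exceeds a deterministic $\kappa_0$ with $\kappa_0^2\lesssim1+\sqrt{p/n}$.

From now on we assume $\kappa\le\kappa_0$ and argue on $\mathcal E$, which always holds under the null. We never condition on $\mathcal E$; we bound the probability that it holds and a claim fails. Put $R=\kappa_0+\Lambda\sqrt p\lesssim\sqrt p$. Whp every inlier has norm at most $R$.

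**First screen.** Screen the main block with
$$A_{S,t}=\{x:\langle x,v_{S,t}\rangle>5\Lambda\|v_{S,t}\|\}.$$
Here $v_{S,t}$ is the sum of the accepted training points $X_s$ with $s\in S$, $s<t$ and $X_s\notin A_{S,s}$. Let $J$ be the set of accepted non-training indices.

On $\mathcal E$, the projection of $\mu$ on the span of the earlier training points has norm at most $4\Lambda$. That property is independent of $\xi_t$ and implies $F_t(A_{S,t})\le N^{-30}$. By Lemma 4(b), whp every inlier is accepted.

**Lemma 5.** *Whp $\big\|\sum_{i\in B\cap J}z_iz_i^\top\big\|\lesssim p+k$.*

*Proof.* Each addition of a point $x$ to $v=v_{S,t}$ satisfies $\|v+x\|^2\le(\|v\|+5\Lambda)^2+R^2$. By induction, $\|v_{S,t}\|\le R\sqrt{|S|}+5\Lambda|S|$.

Suppose $S$ consists of accepted training indices. By Lemma 4(a), $X(S)=v_{S,n+1}+X(S')$ for some $S'\subseteq S$ with $|S'|\le|S|/4$. Iterating gives
$$\|X(S)\|\le2R\sqrt{|S|}+7\Lambda|S| .$$
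For sets of accepted training outliers, this is $\tilde O(\sqrt{|S|(p+k)})$. So for any unit vector $u$, the $j$-th largest value of $\langle z_i,u\rangle$ among them is at most $\tilde O(\sqrt{(p+k)/j})$. The same holds for $-u$. Summing squares proves the bound for accepted training outliers.

Now apply Lemma 4(c) with $Y_t=R^{-2}z_tz_t^\top\mathbf 1[t\in B,\ z_t\in\mathcal K_t]$. ∎

Assign the non-training indices independently and uniformly to groups $I_1,\dots,I_4$. For $l=1,2$, write
$$\Sigma_l=X(J\cap I_l)=g_l\mu+U_l+b_l .$$
Here $g_l$ is the number of inliers in $I_l$, $U_l$ is the sum of their noise vectors, and $b_l=X(B\cap J\cap I_l)$. Whp $g_l\ge n/30$. By Lemma 5, $\|b_l\|^2\lesssim k(p+k)$. The $b_l$ do not depend on the noise in $I_1\cup I_2$. So (9) gives
$$T_0:=\langle\Sigma_1,\Sigma_2\rangle=g_1g_2\kappa^2+\tilde O\big(n\kappa\sqrt{\Theta_0}+\Theta_0\big),\qquad\Theta_0=n\sqrt p+kp+k^2.\tag{10}$$

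The *basic test* rejects if the pretest rejects or if $|T_0|$ exceeds its null bound $\tilde O(\Theta_0)$. It uses two blocks. It accepts whp under the null, and rejects whp if
$$\kappa^2\gg\Theta_0/n^2=\sqrt p/n+\varepsilon p/n+\varepsilon^2.\tag{11}$$

This proves Proposition 3 when $p\le k$. Henceforth $p>k$, and we run the basic test together with three more tests. We may assume $n^2\kappa^2\lesssim\Theta_0$, since otherwise the basic test rejects. Then whp
$$\|\Sigma_l\|^2\lesssim np,\qquad|T_0|\lesssim\Theta_0.\tag{12}$$

### 3.4 Three more tests

Put $\tau=5\Lambda R\lesssim\sqrt p$. Two distinct indices *collide* if their points have inner product larger than $\tau$ in absolute value. Define
$$h(x,y)=\langle x,y\rangle\,\mathbf 1[|\langle x,y\rangle|\le\tau].$$
On $\mathcal E$, whp no inlier $i$ collides with any $j\in J$, because $|\langle\mu,X_j\rangle|\le4\Lambda R$ and $|\langle\xi_i,X_j\rangle|\le\Lambda R$.

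**Second screen.** Toss new coins for $I_4$, and screen $J\cap I_4$ with the alarm sets
$$A_S=\Big\{x:\Big|\sum_{j\in S}h(x,X_j)\Big|>5\Lambda\|X(S)\|\Big\},\qquad S\subseteq J\cap I_3 .$$
All other alarm sets are empty. If the projection of $\mu$ on the span of the points in $I_3$ has norm at most $4\Lambda$, then $F_t(A_S)\le(n+1)N^{-30}$. So, as before, whp on $\mathcal E$ every inlier is accepted.

**Lemma 6.** *There is $C_1=C_1(\beta)$ with the following property. Condition on $B$ and on the coins and training points of the first screen. Fix $\phi\in[0,1]^{B\cap J}$ and $s\ge\max(1,\sum_j\phi_j)$. Then whp the second screen accepts at most $\lambda^{C_1}s$ outliers $i$ with*
$$\Big|\sum_j\phi_jh(z_i,z_j)\Big|\ge\lambda^{C_1}\sqrt{ps}.$$

*Proof.* Form $S$ by keeping each $j\in B\cap J\cap I_3$ with probability $\phi_j$. Thus each $j\in B\cap J$ lies in $S$ independently with probability $\phi_j/4$. By Bernstein's inequality, whp $|S|\lesssim s$ and, for all $i$,
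$$\sum_{j\in S}h(z_i,z_j)=\tfrac14\sum_j\phi_jh(z_i,z_j)+\tilde O(\sqrt{ps}).$$
Lemma 5 gives $\|X(S)\|\lesssim\sqrt{ps}$. So for large $C_1$, all the points in question lie in $A_S$. The set $S$ is independent of the new coins. By Lemma 4(a) and the scalar case of Lemma 4(c), the screen accepts at most $|S|+O(\lambda)$ points of $A_S$. ∎

Let $I_0$ be the non-training part of $I_4$, and let $J_0\subseteq I_0$ consist of the indices accepted by both screens. Define $g_0,U_0$ as before, and put $b_0=X(B\cap J_0)$. Whp $g_0\ge n/30$.

For $l=1,2$, let $e_l$ be the vector with entries $\sum_{j\in B\cap J\cap I_l}h(z_i,z_j)$, indexed by $i\in B\cap J_0$. We claim that whp
$$\|e_l\|^2\lesssim k^2p.\tag{13}$$

Put $f_i=\sum_{j\in B\cap J}h(z_i,z_j)$. By Hoeffding's inequality, the entries of $e_l$ are $f_i/4+\tilde O(\sqrt{kp})$. Apply Lemma 6 with $\phi\equiv s/(2k)$ for $s=1,2,4,\ldots\le2k$. It shows that only $\tilde O(s)$ indices in $B\cap J_0$ have $|f_i|\ge2\lambda^{C_1}k\sqrt{p/s}$. Also $|f_i|\le2k\tau$ and $|B|\le2k$. So each dyadic range, including the top and bottom ones, contributes $\tilde O(k^2p)$ to $\sum f_i^2$. This proves (13).

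**Sum and variance tests.** For $i\in J_0$, let $r_{il}=\sum_{j\in J\cap I_l}h(X_i,X_j)$. Define
$$T_1=\sum_{i\in J_0}r_{i1},\qquad T_2=\sum_{i\in J_0}(r_{i1}r_{i2}-T_0),$$
$$\Theta_1=(n+k^{3/2})\sqrt p,\qquad\Theta_2=(n^{3/2}+k^2)p .$$
Put $a_i=\langle z_i,\mu\rangle$ and $Q=\sum_{i\in B\cap J_0}a_i^2$.

**Lemma 7.** *Whp on $\mathcal E$,*
$$T_1=g_0g_1\kappa^2+g_0\langle\mu,b_1\rangle+g_1\langle\mu,b_0\rangle+\tilde O(n^{3/2}\kappa+\Theta_1),$$
$$T_2=g_1g_2Q+g_0\langle\mu,\Sigma_1\rangle\langle\mu,\Sigma_2\rangle+\tilde O\big(n\sqrt{Q\Theta_2}+\Theta_2\big).$$

*Proof.* Condition on $B$, all coins and group labels, and the noise outside $I_0\cup I_1\cup I_2$. This determines which outliers pass each screen, and leaves the remaining noise vectors independent.

Let $Z$ have rows $z_i$, $i\in B\cap J_0$. Then $\|Z\|^2\lesssim p$ by Lemma 5. Applying (9) to each row gives $\|ZU_l\|\lesssim\sqrt{knp}$. For inliers, $r_{il}=\langle X_i,\Sigma_l\rangle$. For outliers, the $r_{il}$ form the vector $g_lZ\mu+e_l+ZU_l$. Therefore
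$$T_1=\langle g_0\mu+U_0,\Sigma_1\rangle+\langle b_0,g_1\mu+U_1\rangle+\langle\mathbf 1,e_1\rangle .$$
The first claim follows from (9), (12) and (13).

The inliers contribute to $T_2$ the amount
$$g_0\langle\mu,\Sigma_1\rangle\langle\mu,\Sigma_2\rangle+\langle\mu,\Sigma_1\rangle\langle U_0,\Sigma_2\rangle+\langle\mu,\Sigma_2\rangle\langle U_0,\Sigma_1\rangle+\sum_{i\in I_0\setminus B}\big(\langle\xi_i,\Sigma_1\rangle\langle\xi_i,\Sigma_2\rangle-T_0\big).$$
Given $\Sigma_1,\Sigma_2$, the summands in the last term are centred, because the covariance is $I$. On $\mathcal E$, $|\langle\mu,\Sigma_l\rangle|\le4\Lambda\|\Sigma_l\|$. By (8) and (12), the last three terms are $\tilde O(\sqrt n\|\Sigma_1\|\|\Sigma_2\|)=\tilde O(n^{3/2}p)$.

The outliers contribute
$$\langle g_1Z\mu+e_1+ZU_1,\ g_2Z\mu+e_2+ZU_2\rangle-|B\cap J_0|\,T_0 .$$
For $w$ independent of $U_l$, (9) gives $|\langle w,ZU_l\rangle|\lesssim\sqrt{np}\,\|w\|$. In particular, $|\langle ZU_1,ZU_2\rangle|\lesssim np\sqrt k\le\Theta_2$. Also $k|T_0|\lesssim k\Theta_0\lesssim\Theta_2$, since $k\le\min(n,p)$. Expanding the inner product and using (13) proves the second claim. ∎

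We reject if $|T_1|$ or $|T_2|$ exceeds its null bound, $\tilde O(\Theta_1)$ or $\tilde O(\Theta_2)$.

**Subspace test.** Call $i\in J$ *flagged* if it collides with another index of $J$ or is refused by the second screen. Let $W$ be the span of the flagged points. If $W\neq\{0\}$, project the last two blocks onto $W$ and run the basic test there.

The projected data follow model (2) in $W$, so this test accepts whp under the null. On $\mathcal E$, whp all flagged points are outliers. Then $\dim W\le2k$, and Lemma 5 gives
$$\sum_{i\text{ flagged}}a_i^2=\sum_{i\text{ flagged}}\langle z_i,P_W\mu\rangle^2\lesssim p\|P_W\mu\|^2 .$$
In dimension at most $2k$, the right side of (11) is $O(\omega)$. So the subspace test rejects whp if
$$\sum_{i\text{ flagged}}a_i^2\gg p\,\omega.\tag{14}$$

The full test rejects if any of its four components rejects. Each accepts whp under the null, which proves the null claim of Proposition 3.

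### 3.5 Power

Assume $\kappa^2\gg\rho^2$. Since $\rho^2\ge\varepsilon^2(1+\sqrt{p/n})$ and $\kappa\le\kappa_0$, we have $\varepsilon\ll1$. Also $n\kappa^2\gg\tau$.

Condition only on the coins and training points of the first screen. Let $\mathcal Z$ be the set of non-training indices $i$ with $z_i\in\mathcal K_i$ and $|a_i|\le\tau$. This set is now fixed, and its elements lie in $B$ independently with probability $\varepsilon$. On $\mathcal E$ we have $B\cap J=B\cap\mathcal Z$. Put
$$A=\varepsilon\sum_{i\in\mathcal Z}|a_i| .$$
Since $|a_i|\le\tau\ll n\kappa^2$, Chernoff bounds apply to the weighted sums below.

**Case 1: $A\le n\kappa^2/100$.** Whp $\sum_{i\in B\cap J}|a_i|\le n\kappa^2/60$. Since $g_0,g_1\ge n/30$, the three main terms of $T_1$ sum to at least $g_0g_1\kappa^2/2\gg n^{3/2}\kappa+\Theta_1$. The sum test rejects.

**Case 2: $A>n\kappa^2/100$ and $\rho_1\le\max(\rho_0,\rho_2)$.** Here $\kappa^4\gg\psi(\varepsilon^2+n^{-1/2})$. Whp $\sum_{i\in B\cap J\cap I_0}|a_i|\ge A/10$. By Cauchy–Schwarz,
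$$\sum_{i\in B\cap J\cap I_0}a_i^2\ge\frac{A^2}{200k}\gg p(\varepsilon^2+n^{-1/2})=\frac{\Theta_2}{n^2}\ge p\,\omega .$$
If indices refused by the second screen carry half of this sum, then (14) holds.

Otherwise $Q\ge A^2/(400k)\gg\Theta_2/n^2$. Whp $|\langle\mu,\Sigma_l\rangle|\le n\kappa^2+\tilde O(\sqrt n\,\kappa)+2A\lesssim A$. So the second term of $T_2$ is $\tilde O(nA^2)=\tilde O(\varepsilon n^2Q)$, which is negligible because $\varepsilon\ll1$. Thus $T_2\ge g_1g_2Q/2\gg\Theta_2$, and the variance test rejects.

**Case 3: $A>n\kappa^2/100$ and $\rho_1>\max(\rho_0,\rho_2)$.** Here $\kappa^2\gg\rho_2^2$. By (R2) and (R4),
$$\nu:=n^2\kappa^2/p\gg\varepsilon^2n>1.\tag{15}$$

A decreasing nonnegative sequence of length at most $n$ satisfies $\sum_jx_j\le(1+\log n)\max_jjx_j$. So there are $y>0$ and $\mathcal Y\subseteq\mathcal Z$ such that the $a_i$, $i\in\mathcal Y$, have a common sign, satisfy $|a_i|\ge y$, and
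$$my\gtrsim n\kappa^2,\qquad\text{where }m=\varepsilon|\mathcal Y|\le k .$$
In particular $y\gtrsim\kappa^2/\varepsilon$. Since $y\le\tau$, we also have $m\gg1$.

**Claim.** *With probability at least an absolute constant, $\gtrsim\min(m,\nu)$ indices of $B\cap\mathcal Y$ are flagged.*

The claim implies (14). Indeed, by (R1) and $\kappa^2\gg\rho_2^2$,
$$my^2\gtrsim p\kappa^4/\psi\gg p\,\omega,\qquad\nu y^2\gtrsim p\kappa^6/\psi^2\gg p\,\omega .$$

*Proof of the claim.* Join distinct $i,j\in\mathcal Y$ if $|\langle z_i,z_j\rangle|>\tau$. A vertex is flagged if it and one of its neighbours lie in $B$. For a vertex of degree $d$, this has probability at least $\frac\varepsilon2\min(1,\varepsilon d)$.

*(i) Many vertices of high degree.* Suppose at least half the vertices have degree above $1/\varepsilon$. The number of non-isolated vertices in the graph induced on $B\cap\mathcal Y$ has mean at least $m/4$ and second moment at most $m^2+m$. The Paley–Zygmund inequality gives the claim.

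Otherwise, let $\mathcal Y'$ be the set of vertices of degree at most $1/\varepsilon$. Suppose it has $M\ge|\mathcal Y|/2$ vertices and spans $E$ edges. Choose $\phi\in[0,1]^{\mathcal Y'}$ with $\sum_j\phi_j=M/2$ to minimise the norm of $v=\sum_j\phi_jz_j$. Since $|\langle v,\mu\rangle|\ge yM/2$,
$$\varepsilon^2\|v\|^2\ge\frac{m^2y^2}{16\kappa^2}\gtrsim n^2\kappa^2=p\nu.\tag{16}$$

*(ii) Many edges.* Suppose $(2E+M)R^2>\|v\|^2/4$. By (15) and (16), $\varepsilon^2E\gtrsim\nu\gg1$. Let $Y$ count the non-isolated vertices in the graph induced on $B\cap\mathcal Y'$. Then $\mathbb EY\ge\varepsilon^2E$, and $Y$ is at most twice the number of induced edges. Writing $d_i\le1/\varepsilon$ for degrees within $\mathcal Y'$,
$$\tfrac14\mathbb EY^2\le\varepsilon^4E^2+\varepsilon^3\sum_id_i^2+\varepsilon^2E\le(\varepsilon^2E)^2+3\varepsilon^2E .$$
Paley–Zygmund again gives the claim.

*(iii) Few edges.* Suppose $(2E+M)R^2\le\|v\|^2/4$. At least $M/2$ indices have $\phi_i<1$. By minimality, each of them satisfies $\langle z_i,v\rangle\ge\langle z_j,v\rangle$ whenever $\phi_j>0$. Averaging over $j$ with weights $\phi_j$ gives $\langle z_i,v\rangle\ge2\|v\|^2/M$. On the other hand,
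$$\sum_{i\in\mathcal Y'}\Big|\langle z_i,v\rangle-\sum_j\phi_jh(z_i,z_j)\Big|\le(2E+M)R^2\le\|v\|^2/4 .$$
So there is a fixed set $\mathcal Y''$ of at least $M/4$ indices with $\sum_j\phi_jh(z_i,z_j)\ge\|v\|^2/M$.

We have $\varepsilon\|v\|^2/M\gtrsim n^2\kappa^2/m\gg\sqrt{pm}$. This uses (16) and $n^2\kappa^2\gg\Theta_1\ge m^{3/2}\sqrt p$. By Bernstein's inequality, whp every $i\in\mathcal Y''$ satisfies
$$\sum_{j\in B\cap\mathcal Y'}\phi_jh(z_i,z_j)\ge\frac{\varepsilon\|v\|^2}M-\tilde O(\sqrt{pm})\gg\sqrt{pm}.$$

Whp $|B\cap\mathcal Y'|\le2m$. Apply Lemma 6 with weights $\phi_j/\lambda^{C_1+1}$ on $B\cap\mathcal Y'$ and $s=2m/\lambda^{C_1+1}$. The second screen accepts at most $2m/\lambda\le m/80$ outliers from $\mathcal Y''$. But $|\mathcal Y''\cap B\cap I_4|$ is binomial with mean at least $m/32$, so whp it is at least $m/40$. Hence at least $m/80$ indices are flagged. ∎

This proves Proposition 3 and Theorem 1(a).

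## 4. Proof of Theorem 2

We have $\rho_2^2\asymp\varepsilon^{4/3}(p/n)^{2/3}+\varepsilon^{5/6}p^{2/3}n^{-5/6}$. After this split, each term of $\rho^2$ other than $\varepsilon^2$ has the form $\kappa^2(n_j/n)^{\gamma_j}$. Here $n_j$ is the corresponding term of (1), and $\gamma_j\in[1/2,1]$. So for absolute constants $C',c'>0$,
$$\rho^2\le\varepsilon^2+C'\kappa^2\sqrt{n^*/n}\quad(n\ge n^*),\qquad\rho^2\ge c'\kappa^2\sqrt{n^*/n}\quad(1\le n\le c'n^*).\tag{17}$$
Together with Theorem 1, this also establishes the sample complexity (1).

**(a)** As in [7, 11], at time $t$ form the differences $Y_i=(X_{t+1-i}-X_i)/\sqrt2$ for $i\le t/2$. They are independent and $2\varepsilon$-contaminated, with inlier laws in $\mathcal D_{\beta+1}$. For every $n\le t/2$ allowed by Theorem 1(a), test $Y_1,\dots,Y_n$ with $\delta=\alpha/t^3$. Stop at the first rejection.

Before any jump, the inlier mean of the $Y_i$ is zero. So the false alarm probability is at most $\sum_{t\ge2}\alpha/(2t^2)\le\alpha/2$.

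Now take $n=\lfloor\lambda^Cn^*\rfloor\le\Delta$ and $t=\Delta+n$. The inlier mean of $Y_1,\dots,Y_n$ has norm $\kappa/\sqrt2$, and $\log(10np/\delta)=O(\lambda)$. For $C$ large, (17) and Theorem 1(a) show that this test rejects with probability at least $1-\alpha/2$.

**(b)** We may assume $n_-\ge1$. For $c$ small, (17) shows that Theorem 1(b) applies with sample size $n_-$ and separation $\kappa$.

Given a detector and a sample of size $n_-$, feed the detector $\Delta$ simulated $N(0,I)$ vectors followed by the sample. Reject if it stops. Under the null, this is the start of a stream without a jump, since the contamination may vary with time. So the type I error is at most $\alpha$. By Theorem 1(b), some alternative has type II error at least $0.9-\alpha$. This is the first claim.

If $\Delta\le n_-$, feed the detector a sample of size $\Delta$ followed by infinitely many $N(0,I)$ vectors, and reject if it ever stops. The same argument gives the second claim. ∎
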